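# Sharp strong rates and unbiased simulation for stochastic Volterra equations with singular kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richard, Tan and Yang proved uniform convergence rates, with a loss in the exponent, for the Euler and Milstein schemes of a stochastic Volterra equation. For the kernel $(t-s)^{H-1/2}$ they deduced that expectations can be computed to accuracy $\varepsilon$ at cost $\varepsilon^{-2/H}$. We replace the loss by the square root of a logarithm, which is sharp for the Euler scheme. We show that no method based on adaptively chosen Wiener integrals has strong order above $H$. We then show that expectations escape this barrier. For smooth data and every $H>0$, we construct schemes of arbitrary weak order, and an unbiased estimator with finite variance and finite expected cost. The complexity is therefore $O(\varepsilon^{-2})$.

## 1. Introduction

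Let $(W^1,\dots,W^q)$ be a Brownian motion and put $W^0_s=s$. We study the equation in $\mathbb R^d$

$$X_t=X_0+\sum_{a=0}^q\int_0^tK_a(t,s)\,\sigma_a(s,X_s)\,dW^a_s,\qquad 0\le t\le T. \tag{1}$$

Here $\sigma_0$ is the drift. All kernels are $d\times d$ matrices and vanish for $s\ge t$. The model case is $K_a(t,s)=(t-s)^{H-1/2}$ with $0<H<1/2$.

For a partition $\pi$ of mesh $\delta$, let $\eta(s)$ be the last grid point $\le s$. The Euler scheme $X^\pi$ replaces the integrand in (1) by $K_a(t,\eta(s))\sigma_a(\eta(s),X^\pi_{\eta(s)})$. With $n$ steps, its grid values require $n$ Brownian increments and $O(n^2)$ operations. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

### 1.1 Known results

**Strong rates.** Building on Zhang [Z], Richard, Tan and Yang [RTY] proved that the Euler error is $O(\delta^\alpha)$ at fixed times and $O(\delta^{\alpha-\epsilon})$ in the supremum norm. In the model case $\alpha=H$. Their Milstein scheme has order $2H$, with the same loss, but contains double integrals whose simulation they leave open. See also [LHH]. Jourdain and Pagès [JP] relaxed the moment condition on $X_0$, keeping a loss in the exponent. Limit theorems [FU, NSa, LHG] show that the exponents are exact for these particular schemes. Neuenkirch and Shalaiko [NSh] proved an order barrier for one Gaussian rough volatility model observed on an equidistant grid.

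**Complexity.** The multilevel estimator of [RTY] computes $\mathbb Ef(X_T)$ at cost $O(\varepsilon^{-2/H})$. Sum-of-exponentials approximations reduce the cost of an Euler path to $O(n\log^2n)$ [DHS], which improves this to $\varepsilon^{-1/H}$ up to logarithms. Such approximations converge rapidly in the number of exponentials [BB], but the resulting SDE must still be discretised in time. Higher-order discretisation of these SDEs for rough volatility is the subject of [Sh], which I have not been able to consult.

**Weak rates.** Order one is known for nonsingular kernels [BF, DYJ], for which there are also cubature formulas [FZ]. Orders up to one are known for rough volatility models driven by a Gaussian process [G, FSW, AK]. Taylor expansions for singular kernels, convergent for polynomial processes, are given in [CHPP]. For general nonlinear equations with singular kernels, I know of no earlier weak order or complexity exponent that stays nondegenerate as $H\downarrow0$.

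### 1.2 New results

For the first theorem we keep the setting of [RTY], where $q=d$ and $K_1=\dots=K_q$. Put $r_0=1$, $r_a=2$ for $a\ge1$, and $K^\pi_a(t,s)=K_a(t,\eta(s))1_{s<t}$.

**Assumption A.** There are $\alpha\in(0,1]$, $\beta>1$ and $C$, independent of $\pi$, such that for all $t,t'$ and $G\in\{K_a,K_a^\pi\}$,

$$\|G(t,\cdot)\|_{L^{r_a\beta}}\le C,\qquad \|G(t,\cdot)-G(t',\cdot)\|_{L^{r_a}}\le C|t-t'|^\alpha,\qquad \|(K_a-K^\pi_a)(t,\cdot)\|_{L^{r_a}}\le C\delta^\alpha .$$

The $\sigma_a$ are uniformly Lipschitz in $x$, and $|\sigma_a(t,x)-\sigma_a(s,x)|\le C|t-s|^\alpha(1+|x|)$.

This is Assumption 2.1 of [RTY]. We write $\alpha$ for their $\alpha\wedge1$ and read their integrability condition uniformly in $t$ and $\pi$, as their proofs do.

**Theorem 1 (uniform rates).** *Let Assumption A hold and let $p\ge1$.*

*(a) The Euler scheme satisfies*
$$\Big\|\sup_{t\le T}|X_t-X_t^\pi|\Big\|_p\le C_p\,(1+\|X_0\|_p)\,\delta^\alpha\sqrt{\log(e+1/\delta)} .$$

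*(b) This order is attained by $X_t=\int_0^t(t-s)^{H-1/2}dW_s$, $0<H<1/2$, on uniform grids.*

*(c) Suppose also that $X_0$ is bounded and that Assumption 2.3 of [RTY] holds, with its condition (A5) imposed on the product of the norms of the kernels. Let $\gamma=2\alpha'\wedge1$ be the fixed-time order of their Milstein scheme $\bar X$. Then*
$$\Big\|\sup_{t\le T}|X_t-\bar X_t|\Big\|_p\le C_p\,\delta^\gamma\sqrt{\log(e+1/\delta)} .$$

Next let $q=1$ and write $W(g)=\int_0^Tg\,dW$. An *$n$-query method* observes $W(g_1),\dots,W(g_n)$. Each $g_i\in L^2[0,T]$ may depend measurably on the earlier observations and on an independent random seed. The method returns a measurable function $\widehat X$ of the observations and the seed.

**Theorem 2 (order barrier).** *Let $k(t)=t^{H-1/2}$ with $0<H<1/2$, and consider the scalar equation*
$$X_t=x+\int_0^tk(t-s)\big(b(X_s)\,ds+\sigma(X_s)\,dW_s\big).$$
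*Suppose $b$ is Lipschitz, $\sigma\in C^2$ has bounded first and second derivatives, and $\mathbb P\big((\sigma\sigma')(X_T)\ne0\big)>0$. Then there is $c>0$ such that, for all $n\ge1$, every $n$-query method satisfies $\|X_T-\widehat X\|_2\ge c\,n^{-H}$.*

So the Euler scheme has the optimal order. Any implementation of the Milstein scheme from Wiener integrals needs at least $c\delta^{-2}$ of them to keep its accuracy $\delta^{2H}$.

The third theorem is the main result. We charge unit cost for an arithmetic operation, for evaluating a standard function, a kernel, or a derivative of $\sigma_a$ or $f$, and for a uniform, Gaussian or gamma draw.

**Assumption B.** The initial value $X_0=x$ is deterministic. Each $K_a$ is $C^1$ on $\{s<t\}$ and, for some $H\in(0,1/2]$,
$$|K_a|+(t-s)\big(|\partial_tK_a|+|\partial_sK_a|\big)\le C(t-s)^{H-1/2}.$$
The $\sigma_a$ are smooth and independent of time, with bounded derivatives of each order $\ge1$. For $a\ge1$, the product $|\sigma_a|\,|D^2\sigma_a|$ is bounded.

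The last condition holds for bounded diffusion coefficients, for affine ones, and for $\sqrt{1+x^2}$. No ellipticity, convolution structure or complete monotonicity is assumed.

**Theorem 3 (arbitrary weak order and unbiased simulation).** *Let Assumption B hold. In (a) and (b), let $f$ be smooth with all derivatives of polynomial growth.*

*(a) For every $\gamma>0$ there are random variables $Y_n$, bounded in every $L^p$ uniformly in $n$, such that*
$$|\mathbb EY_n-\mathbb Ef(X_T)|\le Cn^{-\gamma}.$$
*Each $Y_n$ is computed at expected cost $O(n^2)$ from $n$ Brownian increments and, on average, $O(1)$ further draws.*

*(b) There is a random variable $Y$ with $\mathbb EY=\mathbb Ef(X_T)$, finite moments of all orders, and finite expected cost. Hence root mean square error $\varepsilon$ is achieved at expected cost $O(\varepsilon^{-2})$.*

*(c) Suppose also that $\sum_{a\ge1}\langle\xi,K_a(T,r)\sigma_a(y)\rangle^2\ge c(T-r)^{2H-1}|\xi|^2$ for some $c>0$ and all $\xi,y$ and $r<T$. Then for every measurable $f$ of polynomial growth and every $\kappa>0$, root mean square error $\varepsilon$ is achieved at expected cost $O(\varepsilon^{-2-\kappa})$.*

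At $H=0.1$ the complexity exponent falls to $2$, from $20$ in [RTY] and $10$ with fast summation. Parts (a) and (b) also cover functions of $\int_0^TX_t\,dt$, by adding components with a constant kernel.

The statements are asymptotic, and our constants grow quickly as $H\downarrow0$. The assumptions exclude the rough Heston and rough Bergomi models.

## 2. Proof of Theorem 1

For (a) it suffices to treat bounded $X_0$, with $\Lambda=1+\|X_0\|_\infty$ in place of $1+\|X_0\|_p$. Indeed, conditioning on $\{j\le|X_0|<j+1\}\in\mathcal F_0$ preserves the Brownian motion and both equations, and we may then sum the $p$-th powers over $j$.

By [RTY, Theorem 2.2(i) and Proposition 4.1], for every $p<\infty$,

$$\begin{gathered}\|X_t\|_p\le C_p\Lambda,\qquad \|X_t-X^\pi_t\|_p\le C_p\Lambda\delta^\alpha,\\ \|X_t-X_s\|_p+\|X^\pi_t-X^\pi_s\|_p\le C_p\Lambda|t-s|^\alpha .\end{gathered}\tag{2}$$

Maximal inequalities of the following kind are known (see [CW]). We give a short proof.

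**Lemma 4.** *Let $e$ be a continuous process with $\|e_t-e_s\|_p\le C_p\Lambda|t-s|^\alpha$ for all $p$. Suppose that for each $t$, almost surely,*
$$e_t=\sum_a\int_0^T\phi_a(t,s)\,dW^a_s,\qquad\sum_a\|\phi_a(t,\cdot)\|_{L^{r_a}}\le R .$$
*Here $\phi_a(t,\cdot)$ is progressive, and $\|R\|_p\le C_p\Lambda\delta^\gamma$ for all $p$ and some $\gamma\le1$. Then $\|\sup_t|e_t|\|_p\le C'_p\Lambda\delta^\gamma\sqrt{\log(e+1/\delta)}$.*

*Proof.* Take $N=\lceil\delta^{-2/\alpha}\rceil$ and $s_j=jT/N$ for $1\le j\le N$. By Kolmogorov's criterion, the $\alpha/2$-Hölder seminorm of $e$ has $L^p$ norm at most $C\Lambda$. Replacing $\sup_t|e_t|$ by $\max_j|e_{s_j}|$ therefore costs at most $C\Lambda\delta$ in $L^p$.

The term $a=0$ is at most $R$. Let $M^*$ be the largest absolute value of the $dN$ coordinates of the stochastic integrals in the $e_{s_j}$. Each coordinate is the terminal value of a continuous martingale with bracket at most $R^2$. The exponential martingale inequality gives
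$$\mathbb P(M^*>y,\ R\le z)\le2dN\exp(-y^2/2z^2),$$
so $\|M^*1_{R\le z}\|_{2p}\le Cz\sqrt{\log(2dN)}$.

Put $\rho=\|R\|_{4p}$. Split $\Omega$ into $\{R\le\rho\}$ and the events $\{2^{i-1}\rho<R\le2^i\rho\}$, which have probability at most $2^{-4p(i-1)}$. Hölder's inequality gives
$$\|M^*\|_p\le C\rho\sqrt{\log(2dN)}\sum_{i\ge0}2^i4^{1-i}.\qquad\square$$

**(a)** Put $g_a(s)=\sigma_a(s,X_s)-\sigma_a(\eta(s),X^\pi_{\eta(s)})$. By (2), $\sup_s\|g_a(s)\|_p\le C_p\Lambda\delta^\alpha$. The error $X-X^\pi$ has integrands
$$\phi_a(t,s)=(K_a-K_a^\pi)(t,s)\sigma_a(s,X_s)+K_a^\pi(t,s)g_a(s).$$
By Assumption A and Hölder's inequality, with $\beta'=\beta/(\beta-1)$, we may take
$$R=C\delta^\alpha\big(1+\sup_t|X_t|\big)+C\sum_a\|g_a\|_{L^{2\beta'}[0,T]} .$$
Kolmogorov's criterion and Minkowski's inequality give $\|R\|_p\le C_p\Lambda\delta^\alpha$ for all $p\ge2\beta'$, hence for all $p$. Lemma 4 applies.

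**(b)** The errors $e_{t_j}$ at the $n$ grid points are jointly Gaussian and centred. For $i<j$, the contribution of the cell $[t_{j-1},t_j]$ gives
$$\mathbb E|e_{t_j}-e_{t_i}|^2\ge\int_0^\delta(u^{H-1/2}-\delta^{H-1/2})^2du=c\,\delta^{2H}.$$
Sudakov's minoration yields $\mathbb E\max_je_{t_j}\ge c'\delta^H\sqrt{\log n}$.

**(c)** Let $\bar\sigma_a(s)$ and $\bar D_a(s)$ be $\sigma_a$ and $D\sigma_a$ evaluated at $(\eta(s),\bar X_{\eta(s)})$. The Milstein scheme is
$$\bar X_t=X_0+\sum_a\int_0^tK_a(t,s)\big(\bar\sigma_a(s)+\bar D_a(s)(A^1_s+1_{a\ge1}A^2_s)\big)dW^a_s,$$
where
$$A_s^1=\sum_{c\ge1}\int_0^{\eta(s)}\big(K_c(s,r)-K_c(\eta(s),r)\big)\bar\sigma_c(r)\,dW^c_r,\qquad A^2_s=\sum_{c\ge1}\int_{\eta(s)}^sK_c(s,r)\bar\sigma_c(r)\,dW^c_r .$$
Now put $g_a(s)=\sigma_a(s,X_s)-\bar\sigma_a(s)-\bar D_a(s)(A^1_s+A^2_s)$.

We use two facts from [RTY]. Their Proposition 4.2 gives the Hölder bound of (2) for $\bar X$. Their Theorem 2.4(i), with the estimates of the integrands of $J_2,J_3,J_6,J_7$ in their Section 4.2, gives $\sup_s\|g_a(s)\|_p\le C_p\delta^\gamma$.

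Let $\eta^+(r)$ be the first grid point after $r$. By the stochastic Fubini theorem,
$$X_t-\bar X_t=\sum_a\int_0^tK_a(t,s)g_a(s)\,dW^a_s+\sum_{c\ge1}\int_0^t\Big[\int_r^{\eta^+(r)\wedge t}K_0(t,s)\bar D_0(r)K_c(s,r)\,ds\Big]\bar\sigma_c(r)\,dW_r^c .$$
Condition (A5) states that $\int_r^{r'}|K_0(t,s)||K_c(s,r)|\,ds\le C(r'-r)^\gamma$, so the bracket is $O(\delta^\gamma)$. Apply Lemma 4 with $R=C\delta^\gamma(1+\sup|\bar X|)+C\sum_a\|g_a\|_{L^{2\beta'}}$. $\square$

## 3. Proof of Theorem 2

We find a quadratic form in $W$ that is correlated with $X_T$ but about which $n$ queries reveal little.

**Lemma 5.** *Let $A=\sum_j\lambda_j\,\chi_j\otimes\chi_j$ be a finite-rank operator on $L^2[0,T]$, with $\chi_j$ orthonormal and $0<|\lambda_j|\le1$. Put $\Xi=\sum_j\lambda_j(W(\chi_j)^2-1)$. Let $\mathcal G$ be generated by the seed and observations of an $n$-query method, together with $W(g)$ for $g$ in a fixed finite-dimensional space $E_0\subset\ker A$. Then $\|\mathbb E[\Xi\mid\mathcal G]\|_2^2\le6n$.*

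*Proof.* Apply Gram–Schmidt and replace redundant queries by new ones, which only enlarges $\mathcal G$. We may thus assume that $g_1,\dots,g_n$ are orthonormal and orthogonal to $E_0$.

Let $\mathcal G_i$ be the information after $i$ queries. Put $\zeta_i=W(g_i)$ and $v_i=\sum_{j\le i}\zeta_jg_j$. Let $Q_i$ project onto the orthogonal complement of $E_0+\operatorname{span}(g_1,\dots,g_i)$.

By induction on $i$, given $\mathcal G_i$, the family $W(Q_ig)$ is centred Gaussian with covariance $\langle Q_ig,g'\rangle$. So $\zeta_i$ is standard normal and independent of $\mathcal G_{i-1}$, and
$$\mathbb E[\Xi\mid\mathcal G_i]=\langle v_i,Av_i\rangle-\sum_{j\le i}\langle g_j,Ag_j\rangle .$$
With $c_i=\langle g_i,Av_{i-1}\rangle$, the $i$-th increment of this martingale is $(\zeta_i^2-1)\langle g_i,Ag_i\rangle+2\zeta_ic_i$. Its second moment is at most $2+4\mathbb Ec_i^2$.

Since $g_i$ and $Q_i$ are $\mathcal G_{i-1}$-measurable,
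$$\mathbb E|Q_iAv_i|^2=\mathbb E|Q_iAv_{i-1}|^2+\mathbb E|Q_iAg_i|^2\le\mathbb E|Q_{i-1}Av_{i-1}|^2-\mathbb Ec_i^2+1 .$$
Summing gives $\sum_i\mathbb Ec_i^2\le n$, and the lemma follows. $\square$

**The quadratic form.** Let $\tau=T/l$ and $h=\tau/M$, where the integers $l,M\ge2$ are chosen below. Let $t_j=jh$, and let $X^\pi$ be the Euler scheme on this grid. Put
$$\psi_j=h^{-1/2}\big(1_{[t_j,t_j+h/2)}-1_{[t_j+h/2,t_{j+1})}\big),\qquad\xi_j=W(\psi_j),\qquad\Xi=\sum_j\xi_{j-1}\xi_j .$$
Sums over $j$ run over the $M-1$ indices with $T-\tau<t_j<T$.

The variable $\Xi$ is centred, satisfies $\|\Xi\|_2\le\sqrt M$, and is independent of $\mathcal F_{T-\tau}$ and the grid increments jointly. Its matrix in the orthonormal family $(\psi_j)$ has trace zero and norm at most one. So Lemma 5 applies, with $E_0$ the step functions on the grid.

Let $S\in\{\pm1\}$ be the sign of $(\sigma\sigma')(X^\pi_{T-\tau})$. We claim that, for a suitable fixed $\tau$, there is $c_1>0$ with

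$$|\mathbb E[S\,\Xi X_T]|\ge c_1M^{1/2-H}\quad\text{for all large }M. \tag{3}$$

Until $\tau$ is fixed, constants do not depend on $\tau$ or $M$.

**The drift integral.** Times $s\le T-\tau$ contribute nothing to $\mathbb E[S\Xi X_T]$. For later times, independence lets us replace $b(X_s)$ by $b(X_s)-b(X^\pi_{\eta(s)})$. By (2), the drift contributes at most

$$C\sqrt M\,h^H\tau^{H+1/2}=C\tau^{H+1}h^{H-1/2}. \tag{4}$$

**The stochastic integral.** By Itô's isometry, its contribution is

$$\sum_j\int k(T-s)\,\psi_j(s)\,\mathbb E[S\xi_{j-1}\sigma(X_s)]\,ds. \tag{5}$$

For $s\in[t_j,t_{j+1})$, let $X'$ be $x$ plus the integrals defining $X_s$, restricted to $[0,t_{j-1}]$. By (2), in every $L^p$,
$$X_s=X'+\sigma(X_{t_{j-1}})\int_{t_{j-1}}^sk(s-r)\,dW_r+O(h^{2H}),\qquad X'=X_{t_{j-1}}+O(h^H).$$
Expand $\sigma$ around $X'$, which is $\mathcal F_{t_{j-1}}$-measurable. This gives
$$\mathbb E[S\xi_{j-1}\sigma(X_s)]=m_j\int k(s-r)\psi_{j-1}(r)\,dr+O(h^{2H}),\qquad m_j=\mathbb E[S(\sigma\sigma')(X_{t_{j-1}})].$$
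By (2) and the choice of $S$, we have $m_j=\mu+O(\tau^H)$, where $\mu=\mathbb E|(\sigma\sigma')(X_T)|>0$.

By scaling, $\iint\psi_j(s)k(s-r)\psi_{j-1}(r)\,dr\,ds=-c_Hh^{H+1/2}$, where
$$c_H=\int_0^{1/2}\!\!\int_0^{1/2}\big[k(\tfrac12+s-r)-2k(1+s-r)+k(\tfrac32+s-r)\big]\,dr\,ds .$$
Strict convexity of $k$ gives $c_H>0$.

The expectation in (5) is $O(h^H)$. By Assumption A, replacing $k(T-s)$ by $k(T-t_j)$ there costs $O(h^{2H-1/2})$. Hence (5) equals
$$-c_Hh^{H-1/2}\sum_jm_j\,h\,k(T-t_j)+O(h^{2H-1/2}).$$
Moreover $\sum_jh\,k(T-t_j)\ge\frac12\tau^{H+1/2}$. Fix $\tau$ so small that all $m_j\ge\mu/2$ and (4) is at most $\frac18c_H\mu\,\tau^{H+1/2}h^{H-1/2}$. This proves (3).

**Conclusion.** Let $\epsilon=\|X_T-\widehat X\|_2$, which we may assume finite. The variables $S$, $\widehat X$ and $X_T^\pi$ are $\mathcal G$-measurable, and $\mathbb E[S\Xi X^\pi_T]=0$. Hence
$$\mathbb E[S\Xi X_T]=\mathbb E[S\Xi(X_T-\widehat X)]+\mathbb E\big[S(\widehat X-X_T^\pi)\,\mathbb E[\Xi\mid\mathcal G]\big].$$
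By (2), (3) and Lemma 5,
$$c_1M^{1/2-H}\le\epsilon\sqrt M+(\epsilon+C_1M^{-H})\sqrt{6n}.$$
Take $M=Ln$, with a fixed integer $L\ge6$ so large that (3) applies and $C_1\sqrt{6/L}\le c_1/2$. Then $\epsilon\ge\frac14c_1(Ln)^{-H}$. $\square$

## 4. Derivatives with respect to the kernel

From now on Assumption B holds. The Euler scheme is equation (1) with $K$ replaced by a step kernel, so we can correct it by a Taylor expansion in the kernel.

Differentiating pathwise meets two obstacles. It produces iterated integrals, as in the Milstein scheme. Integrating these by parts produces second variations containing $\int K(t,u)\sigma''(X_u)K(u,r)^2dW_u$, which diverges for $H\le1/4$ (compare [GP]). We therefore derive a formula that uses only first variations.

### 4.1 Step kernels

Let $\mathcal K$ be the space of measurable families $G=(G_0,\dots,G_q)$ of kernels with
$$\|G\|=\max_a\sup_{s<t}\,(t-s)^{(1-H)/2}|G_a(t,s)|<\infty .$$
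Consider the uniform grid with step $h=T/n$, where $\eta(T)=T$. Let $\mathcal S_n\subset\mathcal K$ consist of the kernels that depend only on $(\eta(t),\eta(s))$ and vanish when $\eta(t)=\eta(s)$. This space is finite-dimensional, and $\mathcal S_n\subset\mathcal S_{n'}$ when $n$ divides $n'$.

Define $K^n\in\mathcal S_n$ by $K^n(t,s)=K(\eta(t),\eta(s))$. If $\eta(t)>\eta(s)$, then $\eta(t)-\eta(s)\ge(t-s)/2$. Use the bound on $K$ when $t-s\le2h$, and the mean value theorem otherwise. This gives
$$|K_a-K_a^n|(t,s)\le C(t-s)^{H-1/2}\min\{1,h/(t-s)\},$$
and therefore

$$\|K-K^n\|\le Cn^{-H/2}. \tag{6}$$

Let $G\in\mathcal S_n$ satisfy $\|G\|\le\sup_{n'}\|K^{n'}\|$. Unless stated otherwise, constants below do not depend on $G$ or $n$. Define $Z$, and the matrices $J_a(t,r)$ for $r<t$, by

$$\begin{aligned}Z_t&=x+\sum_c\int_0^tG_c(t,u)\sigma_c(Z_u)\,dW^c_u,\\ J_a(t,r)&=G_a(t,r)+\sum_c\int_r^tG_c(t,u)D\sigma_c(Z_u)J_a(u,r)\,dW_u^c .\end{aligned}\tag{7}$$

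Both are step functions of $t$, and $J_a(u,r)=0$ when $\eta(u)=\eta(r)$. So $Z$, and $J_a(\cdot,r)$ for any given $r$, are computed from the $n$ grid increments in $O(n^2)$ operations. For $G=K^n$, the grid values of $Z$ are those of the Euler scheme. For any step kernel, put $V(G)=\mathbb Ef(Z_T)$.

**Lemma 6.** *For $p\ge2$,*
$$\|Z_t\|_p\le C_p,\qquad\|X_t-Z_t\|_p\le C_p\|K-G\|,\qquad\mathbb E\big[|J_a(t,r)|^p\mid\mathcal F_r\big]^{1/p}\le C_p(t-r)^{(H-1)/2}.$$

*Proof.* For $F\in\mathcal K$, the Burkholder, Minkowski and Cauchy–Schwarz inequalities give

$$\Big\|\sum_c\int_r^tF_c(t,u)\phi_c(u)\,dW^c_u\Big\|_p^2\le C\|F\|^2\int_r^t(t-u)^{H-1}\sum_c\|\phi_c(u)\|_p^2\,du. \tag{8}$$

The same holds conditionally on $\mathcal F_r$.

Let $\varphi(t)$ be the square of one of the three quantities to be bounded. It is bounded in $t$, because (7) is a finite recursion and $X$ has bounded moments by Picard iteration. By (8),
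$$\varphi(t)\le A(t-r)^{\lambda-1}+C\int_r^t(t-u)^{H-1}\varphi(u)\,du,$$
where $(A,\lambda,r)$ is $(C,1,0)$, $(C\|K-G\|^2,1,0)$ and $(C,H,r)$ respectively. Iterating,
$$\varphi(t)\le A\,\Gamma(\lambda)\sum_{i\ge0}\frac{(C\Gamma(H))^i(t-r)^{iH+\lambda-1}}{\Gamma(iH+\lambda)}\le C'A(t-r)^{\lambda-1}.\qquad\square$$

### 4.2 Marks, legs and moves

Fix $m\ge1$ and directions $\Delta_1,\dots,\Delta_m\in\mathcal K$. A *configuration* is a finite set of labelled items of three kinds.

- A *mark* $j\in\{1,\dots,m\}$ stands for a derivative in direction $\Delta_j$ that has not yet been taken.
- A *fixed leg* has data $(j,a,r,v)$, with birth time $r$ and $v\in\mathbb R^d$. Its *value* at time $s>r$ is $\Delta_{j,a}(s,r)v$.
- A *moving leg* has data $(a,r,v)$. Its value at time $s>r$ is $J_a(s,r)v$.

A subset $I$ of a configuration is *admissible* if it contains at most one mark. It is *quiet* if it is empty or consists of a single moving leg.

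Let $I$ be admissible, and let $y_1,\dots,y_k$ be the values of its legs at time $s$, where $k=0$ is allowed. Its *offspring* $c_a(I)$ at time $s$ is a new leg with index $a$, birth time $s$ and vector
$$v=D^k\sigma_a(Z_s)[y_1,\dots,y_k].$$
The offspring is a moving leg if $I$ has no mark. It is a fixed leg with kernel $\Delta_j$ if $I$ contains the mark $j$.

There are two kinds of *move*.

1. A *drift move* chooses an admissible set $I$ that is not quiet and replaces it by $c_0(I)$. Its coefficient is $1$.
2. A *noise move* chooses $a\ge1$ and an ordered pair $(I,I')$ of disjoint admissible sets, not both quiet. It replaces $I\cup I'$ by the two legs $c_a(I)$ and $c_a(I')$. Its coefficient is $1/2$.

The available moves depend only on the labels and kinds of the items. Let $\mathcal M_N$ be the finite, deterministic set of sequences of $N$ moves starting from the $m$ marks.

Take $\mu\in\mathcal M_N$ and times $0<\tau_1<\dots<\tau_N<\tau_{N+1}=T$, and perform the $i$-th move at time $\tau_i$. If a mark remains at the end, put $\Phi(\mu,\tau)=0$. Otherwise put
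$$\Phi(\mu,\tau)=w_\mu\,D^kf(Z_T)[y_1,\dots,y_k],$$
where $w_\mu$ is the product of the coefficients and $y_1,\dots,y_k$ are the values at $T$ of the remaining legs. Each mark produces exactly one fixed leg, so $\Phi$ is multilinear in $\Delta_1,\dots,\Delta_m$.

The main point is that configurations stay bounded in size, however many moves are made.

**Lemma 7.** *Every reachable configuration has at most $3m$ items, and so allows at most $B=(q+1)3^{3m}$ moves. For each $p\ge2$ there is $C$, independent of $N,\mu,\tau$ and the $\Delta_j$, such that*
$$\|\Phi(\mu,\tau)\|_p\le C^{N+1}\prod_{j=1}^m\|\Delta_j\|\prod_{i=1}^N(\tau_{i+1}-\tau_i)^{H-1}.$$

*Proof.* **Counting.** Give marks weight $3$, fixed legs weight $2$ and moving legs weight $1$. For admissible $I$, let $\ell(I)$ be the weight of $I$ minus the weight of its offspring. Then:

- $\ell(\emptyset)=-1$;
- $\ell(I)=0$ if $I$ is a single moving leg;
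- $\ell(I)\ge1$ if $I$ is not quiet, with equality only for a single mark, a single fixed leg, or two moving legs.

Every move involves a set that is not quiet and at most one other set. So the total weight, initially $3m$, never increases. This proves the first assertion.

At most $3m$ moves lower the weight, and at most $2m$ moves remove a mark or a fixed leg. Every other move is a noise move in which one set is empty and the other consists of two moving legs.

**A pathwise bound.** Assume that no mark remains. For a leg $e$ born at $\tau_i$ and evaluated at $\tau_{i'}$, where $i<i'\le N+1$, let $L_e$ be its matrix $J_a(\tau_{i'},\tau_i)$ or $\Delta_{j,a}(\tau_{i'},\tau_i)$. Let $\nu_i$ be the product of the norms of the one or two tensors $D^k\sigma_a(Z_{\tau_i})$ used in move $i$. Each leg is evaluated exactly once, so
$$|\Phi|\le\max_{k\le3m}|D^kf(Z_T)|\;\prod_i\nu_i\;\prod_e|L_e| .$$
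Except for at most $5m$ moves, $\nu_i=(|\sigma_a||D^2\sigma_a|)(Z_{\tau_i})\le C$ with $a\ge1$. For the exceptional moves, $\nu_i\le C(1+|Z_{\tau_i}|)^2$. By Lemma 6 and Hölder's inequality, the first two factors together have $L^{2p}$ norm at most $C^{N+1}$.

**The product over legs.** Use $3m$ colours. Give each leg, at birth, a colour carried by no other leg present after that move. Legs of the same colour then have disjoint lifetimes $(\tau_i,\tau_{i'}]$.

The matrix $L_e$ is $\mathcal F_{\tau_{i'}}$-measurable. Its conditional $L^{6mp}$ norm given $\mathcal F_{\tau_i}$ is at most $C(\tau_{i+1}-\tau_i)^{(H-1)/2}$, multiplied by $\|\Delta_j\|$ for a fixed leg. This follows from Lemma 6 and the definition of $\|\cdot\|$.

Within one colour, condition successively from the last leg to the first. The $L^{6mp}$ norm of the product is then at most the product of these bounds. Hölder's inequality over the $3m$ colours bounds $\|\prod_e|L_e|\|_{2p}$ by the product of the bounds over all legs.

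Each move creates one or two legs, so move $i$ contributes at most $C(\tau_{i+1}-\tau_i)^{H-1}$, apart from the factors $\|\Delta_j\|$. $\square$

Dirichlet's integral is

$$\int_{0<\tau_1<\dots<\tau_N<T}\prod_{i=1}^N(\tau_{i+1}-\tau_i)^{H-1}d\tau=\frac{(\Gamma(H)T^H)^N}{\Gamma(1+NH)}. \tag{9}$$

Since $|\mathcal M_N|\le B^N$, Lemma 7 shows that the series
$$V_m(G)[\Delta_1,\dots,\Delta_m]=\sum_{N\ge0}\sum_{\mu\in\mathcal M_N}\int_{0<\tau_1<\dots<\tau_N<T}\mathbb E\,\Phi(\mu,\tau)\,d\tau$$
converges absolutely. It defines a multilinear form on $\mathcal K$, bounded uniformly in $G$ and $n$. The form does not depend on which $\mathcal S_n$ we regard $G$ as belonging to.

### 4.3 The derivative formula

**Proposition 8.** *If $G,\Delta_1,\dots,\Delta_m\in\mathcal S_n$, then $D^mV(G)[\Delta_1,\dots,\Delta_m]=V_m(G)[\Delta_1,\dots,\Delta_m]$.*

*Proof.* **Step 1: a Markov process.** We use the forward-curve lift of [VZ], which is finite-dimensional for step kernels. Let $E$ be the space of functions $\omega:[0,T]\to\mathbb R^d$ with $\omega=\omega\circ\eta$. Put $G^\theta=G+\sum_j\theta_j\Delta_j$. On $\mathbb R^m\times E$ consider
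$$d\Theta_s=\sum_aA_a(s,\Theta_s)\,dW^a_s,\qquad A_a(s,\theta,\omega)=\big(0,\;G_a^\theta(\cdot,s)\,\sigma_a(\omega(s))\big).$$
Write $\Theta_s=(\theta,\omega_s)$ and let $u(s,z)=\mathbb E[f(\omega_T(T))\mid\Theta_s=z]$. If $\omega_0\equiv x$, then $\omega_s(s)$ solves the first equation of (7) with kernel $G^\theta$. Hence $u(0,\theta,x)=V(G^\theta)$.

On each grid cell, $A_a(s,\Theta_s)$ is constant in time. So $\Theta_T$ is a finite composition of smooth maps of the starting point and the increments, with derivatives of polynomial growth. It follows that $V$ is smooth on $\mathcal S_n$, and that $u$ is smooth in $z$ with derivatives of polynomial growth. These derivatives are continuous in $s$ and $C^1$ in $s$ on each cell, where

$$\partial_su+Du[A_0]+\tfrac12\sum_{a\ge1}D^2u[A_a,A_a]=0. \tag{10}$$

From now on $\Theta_0=(0,x)$, so that $\omega_s(s)=Z_s$.

**Step 2: items as tangent vectors.** We make three identifications.

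- The mark $j$ is the $j$-th unit vector of $\mathbb R^m$.
- A fixed leg is the constant vector $(0,\Delta_{j,a}(\cdot,r)v)$.
- A moving leg is the solution of $dy_s=\sum_cDA_c(s,\Theta_s)[y_s]\,dW^c_s$ with $y_r=(0,G_a(\cdot,r)v)$.

By (7), the $E$-component of a leg at time $s$, evaluated at $s$, is the value of that leg. Since $A_a$ is affine in $\theta$, the vector $D^{|I|}A_a(s,\Theta_s)[I]$ equals $c_a(I)$ if $I$ is admissible, and vanishes otherwise.

**Step 3: Itô's formula.** For a configuration $\mathcal C$, put $U_s(\mathcal C)=D^{|\mathcal C|}u(s,\Theta_s)[\mathcal C]$. Differentiate (10) in the directions of $\mathcal C$. Leibniz's rule gives

$$\partial_sD^{|\mathcal C|}u[\mathcal C]+\sum_IU_s\big(\mathcal C\setminus I,\,c_0(I)\big)+\frac12\sum_{a\ge1}\sum_{(I,I')}U_s\big(\mathcal C\setminus(I\cup I'),\,c_a(I),\,c_a(I')\big)=0. \tag{11}$$

The sums run over all admissible sets and all ordered pairs of disjoint admissible sets, including $(\emptyset,\emptyset)$.

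On the other hand, $d\Theta=\sum_ac_a(\emptyset)\,dW^a$, each moving leg satisfies $dy=\sum_ac_a(\{y\})\,dW^a$, and all other items are constant. Also, $U_s(\mathcal C)$ is linear in each item. By Itô's formula, its drift is therefore the left side of (11) with the sums restricted to quiet sets and to pairs of quiet sets. The omitted terms are exactly the moves.

All variables have moments of all orders, so the stochastic integrals are martingales. For a configuration present at time $r$ we obtain

$$\mathbb EU_r(\mathcal C)=\mathbb EU_T(\mathcal C)+\sum_{\text{moves }\mu_1}w_{\mu_1}\int_r^T\mathbb EU_s(\mu_1\mathcal C)\,ds, \tag{12}$$

where $\mu_1\mathcal C$ is the result of making the move at time $s$.

**Step 4: iteration.** Start at $r=0$ from the $m$ marks. The left side of (12) is then $D^mV(G)[\Delta_1,\dots,\Delta_m]$. Since $u(T,\theta,\omega)=f(\omega(T))$, applying (12) $N$ times gives the terms of $V_m$ with fewer than $N$ moves, plus the remainder
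$$\sum_{\mu\in\mathcal M_N}w_\mu\int_{0<\tau_1<\dots<\tau_N<T}\mathbb EU_{\tau_N}(\mathcal C^{\mu,\tau})\,d\tau .$$
Here $\mathcal C^{\mu,\tau}$ is the configuration after the last move.

To bound the remainder, we let constants depend on $n$ and the $\Delta_j$. Step kernels are bounded, and moving legs solve a linear SDE with bounded coefficients. So the linear map from a leg's vector $v$ to its tangent vector at any later time has bounded moments, conditionally on the past at its birth.

The proof of Lemma 7 now applies with $D^ku(\tau_N,\Theta_{\tau_N})$, $k\le3m$, in place of $D^kf(Z_T)$, and with constants in place of the singular factors. It gives $\mathbb E|U_{\tau_N}(\mathcal C^{\mu,\tau})|\le C^{N+1}$. The remainder is thus at most $C(BCT)^N/N!$, which tends to zero. $\square$

### 4.4 Sampling the derivatives

We sample the series at random times whose density cancels the singularities. This device comes from unbiased simulation of SDEs [AKH, HTT]. Independently of $W$:

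1. Draw $N\ge0$ with $\mathbb P(N=i)=2^{-i-1}$.
2. Draw $(\tau_1,\tau_2-\tau_1,\dots,T-\tau_N)/T$ from the Dirichlet law with parameters $(1,H,\dots,H)$. The density $\rho_N$ of $\tau$ is the normalised integrand of (9).
3. For $i=1,\dots,N$, choose the $i$-th move uniformly among the $B_i\le B$ available moves. If none is available, return $0$.
4. Return $\widehat V_m(G)[\Delta_1,\dots,\Delta_m]=2^{N+1}B_1\cdots B_N\,\Phi(\mu,\tau)/\rho_N(\tau)$.

**Proposition 9.** *This variable has mean $V_m(G)[\Delta_1,\dots,\Delta_m]$ and $L^p$ norm at most $C_p\prod_j\|\Delta_j\|$. Its expected cost is $O(n^2)$, and it depends on $W$ only through the $n$ grid increments.*

*Proof.* By Lemma 7 and (9), its $L^p$ norm given $(N,\tau,\mu)$ is at most
$$\frac{C^{N+1}}{\Gamma(1+NH)}\prod_j\|\Delta_j\|,$$
which is bounded in $N$. The mean follows from Fubini's theorem. The computation needs the path $Z$, at most $2N$ of the linear recursions (7), and $O(N+1)$ further operations. Finally, $\mathbb EN=1$. $\square$

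We also put $\widehat V_0(G)=f(Z_T)$ and $V_0=V$.

## 5. Proof of Theorem 3

Fix $m\ge1$. We correct the Euler scheme by random terms, as Alfonsi and Bally [AB] do by other means for Markov semigroups:
$$Y_n=\sum_{j=0}^{m-1}\frac1{j!}\,\widehat V_j(K^n)[K-K^n,\dots,K-K^n].$$
Let $n$ divide $n'$, and now write $G^\theta=(1-\theta)K^n+\theta K^{n'}$ for $\theta\in[0,1]$. We claim that

$$\mathbb EY_{n'}-\mathbb EY_n=\frac1{(m-1)!}\int_0^1V_m(G^\theta)\big[K^{n'}-K^n,\,K-G^\theta,\dots,K-G^\theta\big]\,d\theta. \tag{13}$$

First replace $K$ by $F=K^{n''}$, where $n'$ divides $n''$, keeping $K^n$ and $K^{n'}$ unchanged. All kernels then lie in $\mathcal S_{n''}$, where $V_j=D^jV$ by Proposition 8. The derivative of the Taylor polynomial telescopes:
$$\frac d{d\theta}\sum_{j<m}\frac1{j!}D^jV(G^\theta)\big[(F-G^\theta)^{\otimes j}\big]=\frac1{(m-1)!}D^mV(G^\theta)\big[K^{n'}-K^n,(F-G^\theta)^{\otimes(m-1)}\big].$$
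Integrate over $\theta$ and let $n''\to\infty$. By (6) and the uniform boundedness of the forms $V_j$, we obtain (13).

**(a)** By (6), the right side of (13) is $O(n^{-mH/2})$, uniformly in $n'$. By (6), Lemma 6 and Proposition 9, $\mathbb EY_{n'}\to\mathbb Ef(X_T)$ as $n'\to\infty$. Hence
$$|\mathbb EY_n-\mathbb Ef(X_T)|\le Cn^{-mH/2}.$$
Choose $m\ge2\gamma/H$. The moment and cost bounds follow from Proposition 9.

**(b)** Take $m=\lceil6/H\rceil$ and put $R_0=Y_1$. For $l\ge1$, take $n=2^{l-1}$ and $n'=2^l$, draw $\theta$ uniformly from $[0,1]$, and put
$$R_l=\frac1{(m-1)!}\,\widehat V_m(G^\theta)\big[K^{n'}-K^n,\,K-G^\theta,\dots,K-G^\theta\big].$$
By (13) and part (a), $\sum_{l\ge0}\mathbb ER_l=\mathbb Ef(X_T)$. By Proposition 9 and (6), $R_l$ has expected cost $O(4^l)$ and
$$\|R_l\|_p\le C_p2^{-lmH/2}\le C_p8^{-l}.$$

We now randomise the level, following McLeish [M] and Rhee and Glynn [RG]. Draw $L$ independently with $\mathbb P(L=l)=p_l=\frac78\,8^{-l}$, and set $Y=R_L/p_L$. Then
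$$\mathbb EY=\mathbb Ef(X_T),\qquad\mathbb E|Y|^p=\sum_lp_l\|R_l/p_l\|_p^p<\infty .$$
The expected cost is at most $C\sum_l8^{-l}4^l<\infty$. Averaging $O(\varepsilon^{-2})$ independent copies gives root mean square error $\varepsilon$.

**(c)** We first show that $X_T$ has a Schwartz density. By [N, Proposition 2.1.5], it suffices that $X_T\in\mathbb D^\infty$ and that the least eigenvalue $\lambda$ of its Malliavin matrix has all negative moments.

*Smoothness.* Let $\mathcal D$ be the Malliavin derivative. Inequality (8) holds for Hilbert-valued integrands. Together with $\mathcal D\int\phi\,dW=\phi+\int\mathcal D\phi\,dW$, this extends it to the Sobolev norms $\|\cdot\|_{k,p}$. The chain rule gives
$$\|\sigma_a(F)\|_{k,p}\le C\|F\|_{k,p}+C(1+\|F\|_{k-1,kp})^k .$$
By induction on $k$ and the iteration in Lemma 6, the Picard iterates of (1) are bounded in every $\mathbb D^{k,p}$, uniformly in $t$. By [N, Lemma 1.5.3], the same holds for their limit $X_t$.

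*Nondegeneracy.* Differentiating (1) gives
$$\mathcal D^a_rX_t=K_a(t,r)\sigma_a(X_r)+\mathcal E^a_r(t),\qquad\mathcal E(t)=\sum_c\int_0^tK_c(t,s)D\sigma_c(X_s)\,\mathcal DX_s\,dW_s^c .$$
Let $|\cdot|_\epsilon$ be the $L^2$ norm in $r\in[T-\epsilon,T]$, and put $S_\epsilon=\sup_t\big\||\mathcal DX_t|_\epsilon\big\|_p<\infty$. Note that $|\mathcal DX_s|_\epsilon=0$ for $s\le T-\epsilon$. Burkholder's inequality and the bound on $K$ give
$$\big\||\mathcal E(t)|_\epsilon\big\|_p\le C_p\epsilon^HS_\epsilon,\qquad S_\epsilon\le C_p\epsilon^H+C_p\epsilon^HS_\epsilon .$$
For small $\epsilon$ it follows that $\big\||\mathcal E(T)|_\epsilon\big\|_p\le C_p\epsilon^{2H}$.

By ellipticity, $\sqrt\lambda\ge c'\epsilon^H-|\mathcal E(T)|_\epsilon$. Hence $\mathbb P(\sqrt\lambda\le c'\epsilon^H/2)\le C_p\epsilon^{pH}$ for every $p$ and all small $\epsilon$. So $\lambda$ has all negative moments.

*Smoothing $f$.* Fix an integer $Q$. Choose $\chi\in C_c^\infty((-1,1)^d)$ with integral one and vanishing moments of orders $1,\dots,Q-1$. For $0<\rho\le1$ put $f_\rho(z)=\int f(z-\rho y)\chi(y)\,dy$.

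Because $X_T$ has a Schwartz density, $z\mapsto\mathbb Ef(X_T-z)$ is smooth. Taylor's formula then gives
$$|\mathbb Ef_\rho(X_T)-\mathbb Ef(X_T)|\le C\rho^Q .$$
If $U$ is uniform on $(-1,1)^d$, then
$$D^kf_\rho(z)=\mathbb E\big[2^d\rho^{-k}f(z-\rho U)D^k\chi(U)\big].$$

Apply (b) to $f_\rho$, replacing each $D^kf_\rho(Z_T)$ by this random tensor with an independent $U$. The estimator is linear in these tensors, so its mean is unchanged. Only orders $k\le3m$ occur, and the bounds above use only the moments of the tensors. The estimator therefore has $L^2$ norm $O(\rho^{-3m})$ and bounded expected cost.

Choose $\rho$ proportional to $\varepsilon^{1/Q}$. The total cost is $O(\varepsilon^{-2-6m/Q})$. Since $m=\lceil6/H\rceil$ does not depend on $Q$, we may take $Q\ge6m/\kappa$. $\square$
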